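\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathds 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\Oc}{\mathcal O}\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}\newcommand{\Kc}{\mathcal K}
\newcommand{\ad}{\mathsf{ad}}\newcommand{\Id}{\mathsf{Id}}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\divg}{div}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}

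\begin{document}

\title[Optimal low frequency asymptotics]{Optimal low frequency asymptotics and local energy decay for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Laplace operator on $\R^d$, $d\geq2$, whose coefficients tend to the Euclidean ones like $|x|^{-\rho}$. Royer compared the powers of its resolvent with the free ones at low frequency, with a small loss in the exponent and with large weights. We determine the optimal bound for this difference, logarithms included, for every $\rho>0$, every power and every polynomial weight, and we do the same for the propagator. For instance, for a non-trapping operator with $\rho<1$ the free profile is accurate up to $O(t^{-(d+\rho)/2})$ between weights $\jp x^{-\delta}$ as soon as $\delta\geq\frac d2+\rho-\frac{\rho^2}2$, and neither the rate nor the weight can be improved. For asymptotically homogeneous coefficients we also compute the second term of the asymptotics.
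\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper deals with the Schr\"odinger equation $-i\partial_tu+Pu=0$ on $\R^d$, $d\geq2$, where
\[
P=-\frac1{w(x)}\divg G(x)\nabla .
\]
The function $w$ and the real symmetric matrix $G$ are smooth and bounded below by positive constants, and for some $\rho>0$ they satisfy
\begin{equation}\label{hyp}
|\nabla^j(G(x)-\Id)|+|\nabla^j(w(x)-1)|\leq C_j\jp x^{-\rho-j},\qquad j\in\N .
\end{equation}
Then $P$, with domain $H^2$, is selfadjoint and non-negative on $L^2(w\,dx)$. It is called non-trapping if all the trajectories of positive energy of the Hamiltonian $\mathsf p(x,\xi)=w(x)^{-1}G(x)\xi\cdot\xi$ go to infinity in both time directions. We want to compare $P$ with $P_0=-\Delta$ in the norms
\[
\|T\|_\delta=\big\|\jp x^{-\delta}\,T\,\jp x^{-\delta}\big\|_{\mathcal L(L^2)} .
\]

For rapidly decaying potentials, expansions of the resolvent at zero energy go back to \cite{JK}. For metrics with a full expansion at infinity, the low energy spectral measure is described in \cite{GHS}. Under the sole assumption \eqref{hyp}, almost optimal upper bounds were obtained in \cite{Bo,BH}, and Bouclet and Burq \cite{BB} then showed that $(P-\zeta)^{-n}$ and $e^{-itP}$ obey the Euclidean bounds. Asymptotics for time-dependent coefficients in dimension 3 were recently obtained in \cite{OPT}.

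The closest work to ours is that of Royer \cite{Ro}, who identified the leading term. For $0\leq\rho_1<\rho\leq1$ and $|\zeta|\leq1$ he proved that
\begin{align}
\big\|(P-\zeta)^{-n}-(P_0-\zeta)^{-n}w\big\|_\delta&\lesssim|\zeta|^{\min(0,\frac{d+\rho_1}2-n)}&&\text{if }\delta>n+\tfrac12,\label{royer1}\\
\big\|e^{-itP}-e^{-itP_0}w\big\|_\delta&\lesssim\jp t^{-\frac{d+\rho_1}2}&&\text{if }\delta\geq\tfrac d2+2,\label{royer2}
\end{align}
the second estimate being for non-trapping $P$. It is natural to ask whether one can take $\rho_1=\rho$, what happens for $\rho>1$, and which weights are really needed.

We answer these questions by finding the best possible right-hand sides for all values of the parameters. For $k,b>0$ let
\[
\ell(k)=\log\Big(2+\frac1k\Big),\qquad \e(k)=k^{\min(\rho,2)}\ell(k)^{\iota},\qquad m(b)=\int_0^b\jp s^{-\rho}\,ds .
\]
Here $\iota=0$ if $\rho<2$. If $\rho\geq2$, then $\iota\in\{0,1,2\}$ is the number of equalities which hold among $\rho=2$ and $d=2$. Our main result reads as follows.

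\begin{theorem}\label{th:res}
Let $n\in\N^*$ and $\delta=n-\frac12+\kappa$ with $\kappa>0$. There exists $C>0$ such that for $\zeta\in\C\setminus\R_+$ with $r=|\zeta|^{1/2}\leq1$ we have
\begin{equation}\label{eq:res}
\big\|(P-\zeta)^{-n}-(P_0-\zeta)^{-n}w\big\|_\delta\leq C\Big(1+\int_r^1k^{d-2n-1}\e(k)\,dk+\Theta(r)\Big),
\end{equation}
where
\[
\Theta(r)=\begin{cases}
r^{\frac\kappa{1-\rho}+\min(\delta,\frac d2)-n-\frac12}&\text{if }\rho<1,\\
r^{\delta-n}&\text{if }\rho>1\text{ and }\delta<n=\frac d2+1,\\
\ell(r)^{3/2}&\text{if }\rho>1\text{ and }\delta=n=\frac d2+1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Its counterpart for the evolution problem is the following.

\begin{theorem}\label{th:time}
Assume that $P$ is non-trapping and let $\delta>\frac d2$. There exists $C>0$ such that for $t\geq1$ we have
\begin{equation}\label{eq:time}
\big\|e^{-itP}-e^{-itP_0}w\big\|_\delta\leq Ct^{-\frac d2}\big(\e(t^{-\frac12})+\Xi(t)\big),
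\end{equation}
where $\Xi(t)=\big\|\jp x^{-\delta}\min\big(1,t^{-1}\jp x\,m(\jp x)\big)\big\|_{L^2}$.
\end{theorem}

Both estimates are optimal in the class \eqref{hyp}.

\begin{theorem}\label{th:opt}
Let $d\geq2$, $\rho>0$ and $n\in\N^*$.
\begin{enumerate}[\rm(i)]
\item If $\delta>n-\frac12$, there is a non-trapping $P$ such that, for all small $r$, the supremum over $|\zeta|=r^2$ of the left-hand side of \eqref{eq:res} is comparable to the right-hand side. If $\delta\leq n-\frac12$, there is a non-trapping $P$ for which this supremum is infinite.
\item If $\delta>\frac d2$, there is a non-trapping $P$ for which the left-hand side of \eqref{eq:time}, divided by the right-hand side, does not tend to $0$ as $t\to+\infty$.
\end{enumerate}
\end{theorem}

Thus the gain over the Euclidean bounds increases with $\rho$ up to $\rho=2$, and then saturates. Below this value, a comparison of exponents tells exactly when the endpoint $\rho_1=\rho$ holds in \eqref{royer1} and \eqref{royer2}. For the latter, note that if $\frac d2<\delta<\frac d2+1$ then $\Xi(t)\simeq b^{\frac d2-\delta}$, where $b\,m(b)=t$.

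\begin{corollary}\label{cor}
Let $0<\rho<2$ and $\nu=\frac{d+\rho}2$.
\begin{enumerate}[\rm(i)]
\item The left-hand side of \eqref{eq:res} is $O(|\zeta|^{\min(0,\nu-n)})$ (to be replaced by $O(\ell(|\zeta|))$ if $n=\nu$) for every $P$ if and only if $\kappa>0$ and $\kappa\geq\kappa_*$, where
\[
\kappa_*=\begin{cases}
\frac{1-\rho}{2-\rho}&\text{if }\rho<1\text{ and }2n\leq d,\\
(1-\rho)\big(\frac{d+1}2+\rho-n\big)_+&\text{if }\rho<1\text{ and }2n>d,\\
\big(\rho-\frac32\big)_+&\text{if }\rho>1\text{ and }2n=d+2,\\
0&\text{otherwise.}
\end{cases}
\]
In particular $\delta=n$ is always enough.
\item The left-hand side of \eqref{eq:time} is $O(t^{-\nu})$ for every non-trapping $P$ if and only if
\[
\delta\geq\delta_*:=\frac{d+\rho}2+\frac{\rho(1-\rho)_+}2,
\]
with strict inequality when $\rho=1$.
\end{enumerate}
\end{corollary}

The nonlinear dependence on $\rho$ is a long range effect. At distance $b$ from the origin, a wave of frequency $k$ has undergone a phase shift of order $k\,m(b)$. Where this shift is not small the free profile is no longer an approximation, and only the weight can make the error small.

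When the perturbation has a leading homogeneous part, we can also identify the next term. We denote by $\Pi f$ the constant function equal to $\int wf\,dx$.

\begin{theorem}\label{th:second}
Let $0<\rho<2$ and $\nu=\frac{d+\rho}2$. Assume that, as $|x|\to\infty$,
\[
G(x)=\Id+|x|^{-\rho}\big(\mathsf g(x/|x|)+o(1)\big),\qquad w(x)=1+|x|^{-\rho}\big(\mathsf v(x/|x|)+o(1)\big),
\]
with $\mathsf g$ and $\mathsf v$ continuous. Let $\bar{\mathsf g}$ and $\bar{\mathsf v}$ be the means of $\mathsf g(\omega)\omega\cdot\omega$ and $\mathsf v(\omega)$ over the unit sphere, and
\[
\beta=\frac{\Gamma(\frac{d-\rho}2)\,\Gamma(1-\frac\rho2)^2}{2^{1+\rho}(4\pi)^{d/2}\,\Gamma(\frac d2)\,\Gamma(2-\rho)}\Big((d+\rho-2)\bar{\mathsf v}-(d-\rho)\bar{\mathsf g}\Big).
\]
If $n>\nu$ and $\kappa>\kappa_*$ then, in the norm $\|\cdot\|_\delta$ and as $\zeta\to0$,
\[
(P-\zeta)^{-n}=(P_0-\zeta)^{-n}w+\beta\,\frac{\Gamma(n-\nu)}{(n-1)!}(-\zeta)^{\nu-n}\,\Pi+o(|\zeta|^{\nu-n}).
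\]
If $P$ is non-trapping and $\delta>\delta_*$ then, in the norm $\|\cdot\|_\delta$ and as $t\to+\infty$,
\[
e^{-itP}=e^{-itP_0}w+\beta\,(it)^{-\nu}\,\Pi+o(t^{-\nu}).
\]
\end{theorem}

Several ingredients of the proofs are borrowed. The observation that $F(P)w^{-1}$ is the operator to compare with $F(P_0)$ is from \cite{Ro}. The use of a generator of dilations truncated near the origin, combined with heat kernel bounds, is from \cite{BB}. We use Mourre's method \cite{Mo} through minimal velocity estimates, which are due to Sigal and Soffer (see \cite{HSS}), together with Kato smoothing \cite{Ka}. The new point is an estimate without loss for the \emph{difference} of the two evolutions, localized in frequency and between two balls of arbitrary radii.

\subsection*{Organization of the paper}
Section \ref{sec:strategy} states this localized estimate and derives Theorem \ref{th:res} from it. The estimate is proved in Sections \ref{sec:prelim} to \ref{sec:comm}. Theorem \ref{th:time} is proved in Section \ref{sec:decay}, and Theorems \ref{th:second} and \ref{th:opt} in Section \ref{sec:opt}.

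\section{Strategy for low frequency asymptotics}\label{sec:strategy}

\subsection{Localization in space and frequency}
For a bounded function $F=F(\lambda)$ on $\R_+$ we set
\[
D[F]=F(P)w^{-1}-F(P_0).
\]
The operators in our theorems are of the form $D[F]w$, so it is equivalent to estimate $D[F]$. This operator is equal to its transpose $D[F]^\top$, and its complex conjugate is $D[\bar F]$.

Let $\1_a$ be the indicator function of $\{|x|\leq a\}$. We cut $\R^d$ into the unit ball and dyadic annuli. Using the symmetry, and the orthogonality of the annuli for the larger radius, we get
\begin{equation}\label{eq:blocks}
\|D[F]\|_\delta\lesssim\sum_aa^{-\delta}\Big(\sum_{b\geq a}b^{-2\delta}\|\1_aD[F]\1_b\|^2\Big)^{\frac12}.
\end{equation}
Sums over $a$ and $b$ always run over $2^\N$, and sums over $k$ run over $2^\Z$. Norms without a subscript are those of $L^2$ or $\mathcal L(L^2)$.

For $\psi\in C_0^\infty([\frac14,4])$, $k>0$ and $1\leq a\leq b$ we set $D_k(t)=D[e^{-it\lambda}\psi(\lambda/k^2)]$ and
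\begin{gather*}
\eta(k)=k\,m(1/k),\qquad\alpha=\min(1,ka)^{\frac d2}\min(1,kb)^{\frac d2},\\
\mu=\min\big(1,\e(k)+k\,m(b)\min(1,kb)\big).
\end{gather*}
For $k\leq2$, $\eta(k)$ is comparable to $k^\rho$, $k\ell(k)$ or $k$ according as $\rho<1$, $\rho=1$ or $\rho>1$. Hence
\begin{equation}\label{eq:eps-eta}
k^\rho+\eta(k)^2\lesssim\e(k)\lesssim\eta(k).
\end{equation}

\begin{proposition}\label{prop:key}
Let $n,N\in\N^*$ and $k_1>0$. Uniformly for $0<k\leq k_1$, $1\leq a\leq b$, $t\in\R$ and $\psi$ in a bounded subset of $C_0^\infty([\frac14,4])$, we have
\begin{align}
\|\1_aD_k(t)\1_b\|&\lesssim\alpha\mu\Big(1+\frac{k^2|t|}{1+kb}\Big)^{-N},\label{key1}\\
\int_\R|t|^{n-1}\|\1_aD_k(t)\1_bf\|\,dt&\lesssim k^{-2n}\alpha\mu\,(1+ka)^{\frac12}(1+kb)^{n-\frac12}\|f\|,\label{key2}\\
\|\1_aD_k(0)\1_b\|&\lesssim\alpha\,\eta(k).\label{key3}
\end{align}
If $P$ is non-trapping, then \eqref{key1} holds uniformly for all $k>0$.
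\end{proposition}

\subsection{Proof of Theorem \ref{th:res}}
We begin with two reductions. If $2n\leq d$ and $\rho\geq1$, we replace $\rho$ by a number smaller than 1, so close to 1 that the right-hand side of \eqref{eq:res} is bounded. If $\delta=\frac d2$, then $2n\leq d$ and $\kappa\geq\frac12$, so the exponent in $\Theta$ is positive and we may slightly decrease $\delta$. We can thus assume that $\delta\neq\frac d2$, and that $2n>d$ (hence $\delta>\frac d2$) when $\rho\geq1$. Let $\delta_0=\min(\delta,\frac d2)$.

We fix $\psi$ such that $\sum_k\psi(\lambda/k^2)=1$ for $\lambda>0$, and set $F_k(\lambda)=\psi(\lambda/k^2)(\lambda-\zeta)^{-n}$. The function $\sum_{k\geq4}F_k$ is uniformly bounded. Let $k\leq2$. If $k/r\notin[\frac14,4]$, then $\max(k,r)^{2n}F_k(k^2\,\cdot)$ is bounded in $C_0^\infty([\frac14,4])$. We then use \eqref{key1} with $t=0$ for $b\leq2/k$, and \eqref{key3} for $b>2/k$. If $k/r\in[\frac14,4]$ we use \eqref{key2} and the formula
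\begin{equation}\label{eq:laplace}
D[F_k]=\frac{i^n}{(n-1)!}\int_0^\infty t^{n-1}e^{it\zeta}D_k(t)\,dt,\qquad\operatorname{Im}\zeta>0 .
\end{equation}
The other values of $\zeta$ follow by conjugation and continuity. Since $\delta>\frac12$ we have
\[
\sum_aa^{-\delta}\min(1,ka)^{\frac d2}(1+ka)^{\frac12}\lesssim k^{\delta_0}.
\]
For the sums over $b$ we introduce
\[
Y(k)=k^{\frac d2+2}\Big(\sum_{b\leq2/k}b^{d+2-2\delta}m(b)^2\Big)^{\frac12},\qquad
Z(r)=\Big(\sum_{4rb\geq1}(rb)^{-2\kappa}\min\big(1,r\,m(b)\big)^2\Big)^{\frac12}.
\]
The last term of the first sum shows that $k^\delta\eta(k)\lesssim Y(k)$. Moreover $\e(k)\lesssim k\,m(b)$ for $kb\geq1$, by \eqref{eq:eps-eta}. Therefore \eqref{eq:blocks} gives
\begin{equation}\label{eq:sum}
\|D[(\lambda-\zeta)^{-n}]\|_\delta\lesssim1+\sum_{k\leq2}\frac{k^{2\delta_0}\e(k)}{\max(k,r)^{2n}}+\sum_{k\leq2}\frac{k^{\delta_0}Y(k)}{\max(k,r)^{2n}}+r^{\delta_0+\delta-2n}Z(r).
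\end{equation}
We call $S_1$, $S_2$ and $S_3$ the last three terms. If $\delta>\frac d2$, then $S_1\lesssim1+\int_r^1k^{d-2n-1}\e(k)\,dk$.

\stepp Assume that $\rho<1$. Then $k^2b\,m(b)\lesssim k^\rho$ for $b\leq2/k$, so $S_2\lesssim S_1$. We also have $r\,m(b)\simeq r^\rho(rb)^{1-\rho}$.

If $\kappa<1-\rho$, this gives $Z(r)\lesssim r^{\rho\kappa/(1-\rho)}$, that is $S_3\lesssim\Theta(r)$. If in addition $\delta<\frac d2$, then $\Theta(r)=r^{2\delta-2n+\rho\kappa/(1-\rho)}$, so $S_1\lesssim1+r^{2\delta-2n+\rho}\ell(r)\lesssim1+\Theta(r)$.

If $\kappa\geq1-\rho$, we have $Z(r)\lesssim r^\rho\ell(r)$. For $\delta>\frac d2$ this gives $S_3\lesssim r^{d+\rho-2n}\lesssim S_1$. For $\delta<\frac d2$ both $S_1$ and $S_3$ are bounded, since $2\delta+\rho-2n=2\kappa-1+\rho>0$.

\stepp Assume that $\rho\geq1$. Then $m(b)\lesssim m(1/r)\log(2+rb)$, so $Z(r)\lesssim\eta(r)$ and $S_3\lesssim S_2$. We have $Y(k)\lesssim k^{\frac d2+1+\min(1,\delta-\frac d2)}\ell(k)^{3/2}$. This shows that $S_2\lesssim S_1$ if $\rho=1$, and that $S_2$ is bounded if $2n=d+1$. If $\rho>1$ and $\delta>\frac d2+1$, then $Y(k)\lesssim k^{\frac d2+2}$ and again $S_2\lesssim S_1$.

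There remains the case $\rho>1$, $\delta\leq n=\frac d2+1$. Here $k^{\frac d2}Y(k)$ is of order $k^{n+\delta}$ if $\delta<n$, and of order $k^{2n}\ell(k)^{1/2}$ if $\delta=n$. In both cases $S_2\lesssim\Theta(r)$. \qed

\section{Preliminary results}\label{sec:prelim}

\subsection{Rescaling}
The operator $k^{-2}P$ is conjugated by a unitary dilation to
\[
P_k=-w_k^{-1}\divg G_k\nabla,\qquad G_k(x)=G(x/k),\quad w_k(x)=w(x/k).
\]
We identify operators with their kernels with respect to the Lebesgue measure, and set
\[
K_F=F(P_k)w_k^{-1},\qquad E_F=K_F-F(P_0),\qquad B_F=F(P_k)-F(P_0).
\]
Thus $B_F=E_F+K_F(w_k-1)$, and the kernel of $D[F(\lambda/k^2)]$ is $k^dE_F(kx,ky)$. For $F(\lambda)=e^{-z\lambda}$ with $\operatorname{Re}z>0$ we write $p_z$, $E_z$ and $B_z$, and we set $p_z^0=e^{-zP_0}$.

We denote by $\Oc(\vartheta)$ any operator whose kernel is bounded by $C_N\vartheta\jp{x-y}^{-N}$ for all $N$, uniformly in $k$. We have $\Oc(\vartheta)\Oc(\vartheta')=\Oc(\vartheta\vartheta')$. Let $M$ be a large even integer and $\omega_a=\jp{x/a}^{-M}$. The Schur test and the Cauchy--Schwarz inequality give
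\begin{equation}\label{eq:O-weights}
\|\omega_a\Oc(1)\omega_a^{-1}\|\lesssim1\quad(a\geq1),\qquad\|\1_a\Oc(1)\omega_{1+a}^{-1}\|\lesssim\min(1,a)^{\frac d2}\quad(a>0).
\end{equation}

\subsection{Decaying coefficients}
Let $k\leq1$. We write $\e$ and $\eta$ for $\e(k)$ and $\eta(k)$. The coefficients $G_k-\Id$ and $w_k-1$ are bounded by a multiple of $v_k(x)=\jp{x/k}^{-\rho}$. We set
\[
\Lambda_1(x)=|x|^{1-d}\jp x^{-2},\qquad\Lambda_2(x)=\begin{cases}|x|^{2-d}\jp x^{-3}&\text{if }d\geq3,\\ \ell(|x|)\jp x^{-3}&\text{if }d=2,\end{cases}\qquad\gamma_k=\Lambda_1*v_k .
\]

\begin{lemma}\label{lem:coeff}
We have $\|\gamma_k\|_\infty\lesssim\eta$, $\|\Lambda_2*v_k\|_\infty\lesssim\e$ and $\|\jp\cdot^{-d-1}*(v_k+\gamma_k)\|_\infty\lesssim\e$.
\end{lemma}

\begin{proof}
The convolution of two non-negative radially decreasing functions is maximal at the origin, where the first two bounds are computed in polar coordinates. The third follows because $\jp x^{-d-1}\lesssim\Lambda_2(x)$ and $\Lambda_1\in L^1$.
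\end{proof}

\section{Elliptic regularity}\label{sec:elliptic}

In this section we compare $F(P_k)$ and $F(P_0)$ for a fixed $F$. The coefficients of $P_k$ are not equicontinuous as $k\to0$, but a gradient estimate still holds uniformly. It is analogous to the large scale Lipschitz estimate in homogenization \cite{AL}, and we prove it by Campanato's iteration.

\begin{lemma}\label{lem:lip}
Uniformly for $k>0$, $x_0\in\R^d$, $R>0$ and $u$ smooth, we have
\[
|\nabla u(x_0)|\lesssim R^{-1}\sup_{B(x_0,R)}|u|+R\sup_{B(x_0,R)}|P_ku| .
\]
\end{lemma}

\begin{proof}
By scaling we can take $k=1$. Let $f=\sup_{B(x_0,R)}|Pu|$. For $s\leq R$, let $\|\cdot\|_{q,s}$ be the $L^q$ norm on $B(x_0,s)$ for the normalized measure. Let $\xi_s$ be the mean of $\nabla u$ on this ball, $g(s)=\|\nabla u\|_{2,s}$ and $e(s)=\|\nabla u-\xi_s\|_{2,s}$. By Meyers' estimate \cite{Me} there is $q>2$, depending only on $d$ and the ellipticity constants, such that $\|\nabla u\|_{q,s/2}\lesssim g(s)+sf$.

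Let $G^s=G(x_0)$ if $s\leq1$ and $G^s=\Id$ if $s>1$. By \eqref{hyp} there is $c>0$ such that, uniformly in $x_0$,
\[
\|G-G^s\|_{\frac{2q}{q-2},s/2}\lesssim\varpi(s):=\min(s,s^{-c}).
\]
Let $v$ solve $\divg G^s\nabla v=0$ in $B(x_0,s/2)$ with $v=u$ on the boundary. The energy estimate and the H\"older inequality give $\|\nabla(u-v)\|_{2,s/2}\lesssim\varpi(s)g(s)+sf$. By interior regularity for $v$, we deduce that for a fixed small $\theta>0$
\[
e(\theta s)\leq\tfrac12e(s)+C\big(\varpi(s)g(s)+sf\big).
\]
Let $s_j=\theta^jR/2$. Since $|\xi_{s_{j+1}}-\xi_{s_j}|\lesssim e(s_j)$, summation gives
\[
g(s_l)\lesssim g(s_0)+\sum_{j\leq l}e(s_j)\lesssim g(s_0)+Rf+\sum_{j<l}\varpi(s_j)g(s_j).
\]
The sum $\sum_j\varpi(s_j)$ is bounded independently of $R$. The discrete Gronwall lemma thus gives $|\nabla u(x_0)|=\lim g(s_l)\lesssim g(R/2)+Rf$, and we conclude with the Caccioppoli inequality.
\end{proof}

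We will use Aronson's bounds (see \cite{Ar}, and \cite{SC} for operators with a density). They state that, with positive constants depending only on $d$ and on the upper and lower bounds for $G$ and $w$,
\begin{equation}\label{eq:aronson}
c\,t^{-\frac d2}e^{-C|x-y|^2/t}\leq p_t(x,y)\leq C\,t^{-\frac d2}e^{-c|x-y|^2/t},\qquad t>0 .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $F$ be a Schwartz function on $[0,+\infty[$. Then $K_F$, $\nabla_xK_F$ and $\nabla_yK_F$ are $\Oc(1)$, uniformly in $k>0$. Each constant is controlled by a seminorm of $F$.
\end{lemma}

\begin{proof}
Let $F_1(\lambda)=(1+\lambda)^{2d}F(\lambda)$. By Fourier inversion, $F_1(P_k)$ is the integral of $\cos(t\sqrt{P_k})$ against a Schwartz function of $t$. By finite speed of propagation we get $\|\1_{B(x,1)}F_1(P_k)\1_{B(y,1)}\|\lesssim\jp{x-y}^{-N}$. By \eqref{eq:aronson} we have $(1+P_k)^{-d}=\Oc(1)$, and composing with this operator on both sides gives $K_F=\Oc(1)$. Since $P_kK_F=K_{\lambda F}$, the gradients are estimated by Lemma \ref{lem:lip} with $R=1$ and by symmetry.
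\end{proof}

\begin{proposition}\label{prop:static}
Let $k\leq1$. Let $F$ be in a bounded subset of $C_0^\infty(\R)$, or let $F(\lambda)=e^{-z\lambda}$ with $\operatorname{Re}z$ in a compact subset of $]0,+\infty[$. In the second case the constants below grow at most polynomially with $|z|$.
\begin{enumerate}[\rm(i)]
\item The operators $E_F$ and $B_F\Oc(1)$ are $\Oc(\eta)$. The operators $\Oc(1)E_F\Oc(1)$ and $\Oc(1)B_F\Oc(1)$ are $\Oc(\e)$.
\item Let $N\in\N$ and $|x|,|y|\leq1$. If $u$ is a Schwartz function which is radial with respect to $y$, then
\[
|B_Fu(x)|\lesssim\big(\e+\eta|x-y|\big)\sup_\xi\jp\xi^{-N}|\nabla^2u(\xi)| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Any $F\in C_0^\infty(\R)$ can be written as
\begin{equation}\label{eq:superposition}
F(\lambda)=\int_\R c(\tau)e^{-(1+i\tau)\lambda}\,d\tau,\qquad c\in\mathcal S(\R),
\end{equation}
so it is enough to consider exponentials. For $0<\sigma\leq1$, Lemma \ref{lem:kernel} applied with $k/\sqrt\sigma$ instead of $k$ gives
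\begin{equation}\label{eq:heat}
|p_{\sigma z}(x,\xi)|+\sqrt\sigma\,|\nabla_\xi p_{\sigma z}(x,\xi)|\lesssim\sigma^{-\frac d2}\jp{(x-\xi)/\sqrt\sigma}^{-N}.
\end{equation}
Hence, for all $N$,
\begin{equation}\label{eq:green}
\int_0^1|\nabla_\xi p_{\sigma z}(x,\xi)|\,d\sigma\lesssim\frac{\Lambda_1(x-\xi)}{\jp{x-\xi}^{N}},\qquad\int_0^1|p_{\sigma z}(x,\xi)|\,d\sigma\lesssim\frac{\Lambda_2(x-\xi)}{\jp{x-\xi}^{N}},
\end{equation}
and the same holds for $p^0$. We have the two identities
\begin{align}
w_k(P_k-P_0)&=-\divg(G_k-\Id)\nabla+(w_k-1)\Delta,\label{id1}\\
P_k-P_0&=-\divg(G_k-\Id)\nabla-(w_k-1)P_k .\label{id2}
\end{align}
Let $u_\sigma=e^{-(1-\sigma)zP_0}u$ and $\tilde u_\sigma=e^{-(1-\sigma)zP_k}u$. The Duhamel formula, written in both orders, gives
\begin{align}
B_zu(x)&=-z\int_0^1\!\!\int\Big((G_k-\Id)\nabla_\xi p_{\sigma z}(x,\xi)\cdot\nabla u_\sigma+(w_k-1)p_{\sigma z}(x,\xi)\Delta u_\sigma\Big)d\xi\,d\sigma\label{duh1}\\
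&=-z\int_0^1\!\!\int\Big((G_k-\Id)\nabla_\xi p^0_{\sigma z}(x,\xi)\cdot\nabla\tilde u_\sigma-(w_k-1)p^0_{\sigma z}(x,\xi)P_k\tilde u_\sigma\Big)d\xi\,d\sigma .\label{duh2}
\end{align}

We apply \eqref{duh1} to $u=p_z^0(\cdot,y)$ and \eqref{duh2} to $u=p_z(\cdot,y)$. By \eqref{eq:green} and Lemmas \ref{lem:coeff} and \ref{lem:kernel}, the kernels of $B_zp_z^0$ and $B_zp_z$ are $O\big((\e+\gamma_k(x))\jp{x-y}^{-N}\big)$. Since
\[
E_{2z}=B_zp_z+(B_zp_z^0)^\top-p_z^0(w_k-1)p_z,
\]
we obtain $|E_{2z}(x,y)|\lesssim(\e+\gamma_k(x)+\gamma_k(y))\jp{x-y}^{-N}$. With Lemma \ref{lem:coeff} and the relation $B_F=E_F+K_F(w_k-1)$, this proves (i).

For (ii) we can assume that the supremum is 1. Then $|\nabla^2u_\sigma(\xi)|\lesssim\jp\xi^N$. As $u_\sigma$ is radial with respect to $y$, its gradient vanishes at $y$, so $|\nabla u_\sigma(\xi)|\lesssim(|\xi-x|+|x-y|)\jp\xi^N$. By \eqref{duh1} and \eqref{eq:green} we get $|B_zu(x)|\lesssim(\Lambda_2*v_k)(x)+|x-y|\gamma_k(x)$.
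\end{proof}

\section{The commutators method}\label{sec:comm}

\subsection{Abstract propagation estimates}
Let $A$ be a selfadjoint operator on a Hilbert space, and $\ad(B)=BA-AB$. A bounded operator $B$ is called \emph{regular} if all the commutators $\ad^j(B)$ are bounded. For families of operators, all the bounds in the assumptions and conclusions below are understood to be uniform.

\begin{definition}\label{def:conj}
Let $H$ be selfadjoint and let $J$ be a compact interval. We say that $A$ is conjugate to $H$ on $J$ if $F(H)$ is regular, uniformly for $F$ in any bounded subset of $C_0^\infty(\R)$, and if there are $\theta,C>0$ and real $h,g\in C_0^\infty(\R)$, with $h(\lambda)=\lambda$ and $g(\lambda)=1$ on $J$, such that
\begin{equation}\label{eq:mourre}
i\,\ad(h(H))\geq2\theta-C(1-g(H))^2 .
\end{equation}
\end{definition}

Inequality \eqref{eq:mourre} follows from the usual estimate $g(H)\,i[H,A]\,g(H)\geq4\theta g(H)^2$. To see this, take $h(\lambda)=\lambda$ on the support of $g$, insert $1=g(H)+(1-g(H))$ on both sides of the commutator, and use the Cauchy--Schwarz inequality.

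We write $B\in\Ac(\tau,\vartheta)$ if $\|B\|\lesssim\vartheta$ and
\[
\|\1_{A\leq\lambda+\tau-L}\,B\,\1_{A\geq\lambda}\|\leq C_N\vartheta L^{-N}\qquad\text{for all }\lambda\in\R,\ L>0,\ N\in\N .
\]
If $B\in\Ac(\tau,\vartheta)$ and $B'\in\Ac(\tau',\vartheta')$, then $B'B\in\Ac(\tau+\tau',\vartheta\vartheta')$, as we see by cutting the spectrum of $A$ at $\lambda+\tau-L/2$ between the two factors.

The next lemma is a uniform version of \cite[Theorem 1.1]{HSS}. We give a short proof, based on the deformation used for resolvents in \cite{Je}.

\begin{lemma}\label{lem:velocity}
A regular operator belongs to $\Ac(0,1)$. If $A$ is conjugate to $H$ on $J$ and $\psi\in C_0^\infty(J)$, then $\psi(H)e^{-isH}\in\Ac(\theta s,\jp s)$ for $s\geq0$.
\end{lemma}

\begin{proof}
We can assume that $L\geq1$. For $Q$ regular we set $Q_y=\sum_{j=0}^N\frac{y^j}{j!}\ad^j(Q)$, so that $(\partial_y-\ad)Q_y=O(y^N)$. Let $Q=h(H)-i(1-g(H))^2$. By \eqref{eq:mourre} there is $y_0>0$ such that for $0\leq y\leq y_0$
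\[
\operatorname{Im}Q_y=-(1-g(H))^2-y\,i\,\ad(h(H))+O(y^2)\leq-\theta y .
\]
Thus $W_y=e^{-isQ_y}$ satisfies $\|W_y\|\leq e^{-\theta sy}$ and, by the Duhamel formula, $\|(\partial_y-\ad)W_y\|\lesssim sy^Ne^{-\theta sy}$. The function
\[
X(y)=\1_{A\leq\lambda+\theta s-L}\,e^{yA}W_ye^{-yA}\,\1_{A\geq\lambda}
\]
is strongly continuous on $[0,y_0]$. For $y>0$ its derivative is obtained by replacing $W_y$ by $(\partial_y-\ad)W_y$. Therefore
\[
\|X(0)\|\lesssim e^{-y_0L}+s\int_0^{y_0}y^Ne^{-yL}\,dy\lesssim\jp sL^{-N},
\]
which means that $e^{-isQ}\in\Ac(\theta s,\jp s)$. For a regular $B$, the same computation with $W_y=B_y$ and without the shift $\theta s$ gives the first statement. Finally, $\psi(H)e^{-isH}=e^{-isQ}\psi(H)$.
\end{proof}

We set $\Omega_a=\jp{A/a}^{-M}$, where $M>n+1$. We denote by $\mm$ either the constant function 1 or the function $m$. In both cases $\mm(T)\leq\mm(b)\,T/b$ for $T\geq b$.

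\begin{lemma}\label{lem:dyadic}
Let $(S(s))_{s\geq0}$ be a strongly continuous family of bounded operators, $c>0$ and $\pi_T=\1_{|A|\leq cT}$. Assume that for $T\geq1$
\begin{equation}\label{H1}
\sup_{s\leq2T}\|S(s)\|\lesssim\mm(T),\qquad\sup_{T\leq s\leq2T}\|\pi_TS(s)\pi_T\|\lesssim T^{-M}.
\end{equation}
Then for $1\leq a\leq b$ we have
\begin{equation}\label{C1}
\|\Omega_aS(s)\Omega_b\|\lesssim\mm(b)(1+s/b)^{1-M}.
\end{equation}
Assume in addition that for $a,T\geq1$
\begin{equation}\label{H2}
\|\Omega_aS(\cdot)f\|_{L^2(0,2T)}\lesssim a^{\frac12}\mm(T)\|f\| .
\end{equation}
Then for $1\leq a\leq b$ we also have
\begin{equation}\label{C2}
\int_0^\infty s^{n-1}\|\Omega_aS(s)\Omega_bf\|\,ds\lesssim\mm(b)\,a^{\frac12}b^{n-\frac12}\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
For $s\leq b$ we use the assumptions with $T=b$, and the Cauchy--Schwarz inequality. For $s\in[T,2T]$ with $T\in2^\N b$ we write
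\[
\Omega_aS\Omega_b=\Omega_aS(1-\pi_T)\Omega_b+\Omega_a(1-\pi_T)S\pi_T\Omega_b+\Omega_a\pi_TS\pi_T\Omega_b .
\]
The first term is $O(\mm(T)(b/T)^M)$ and the other two are $O(\mm(T)(a/T)^M)$. This gives \eqref{C1}. Using \eqref{H2} for the first term we also get
\[
\|\Omega_aS\Omega_bf\|_{L^2(T,2T)}\lesssim\mm(T)\Big(a^{\frac12}(b/T)^M+T^{\frac12}(a/T)^M\Big)\|f\|\lesssim\mm(b)\,a^{\frac12}(b/T)^{M-\frac32}\|f\| .
\]
We multiply by $T^{n-\frac12}$ and sum over $T$ to obtain \eqref{C2}.
\end{proof}

\begin{proposition}\label{prop:abstract}
Let $A$ be conjugate to $H$ and to $H_0$ on $J$. Let $\psi,\phi\in C_0^\infty(J)$, $U(s)=\psi(H)e^{-isH}$ and $U_0(s)=\phi(H_0)e^{-isH_0}$.
\begin{enumerate}[\rm(i)]
\item The family $U$ satisfies \eqref{C1} and \eqref{C2} with $\mm=1$.
\item Let $V$ be regular. Assume that there are operators $V_L$, $L\in2^\N$, such that
\[
\|\Omega_L^{-1}V_L\Omega_L^{-1}\|\lesssim L^{-\rho}\qquad\text{and}\qquad\Big\|V-\sum_{L\leq T}V_L\Big\|\lesssim T^{-\rho}\quad(T\geq1).
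\]
Then $I(s)=\int_0^sU(s-\tau)VU_0(\tau)\,d\tau$ satisfies \eqref{C1} and \eqref{C2} with $\mm=m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We can use the same $\theta$ for $H$ and $H_0$. By Lemma \ref{lem:velocity} and the product rule, $U(s)$ and $I(s)$ belong to $\Ac(\theta s,\jp s^3)$. Taking $L=-\lambda=\theta T/3$, we get the second part of \eqref{H1}, with $c=\theta/3$, for $U$, $U^*$ and $I$.

\stepp Thus \eqref{C1} holds for $U$ and $U^*$ with $\mm=1$. Applied with $|\psi|^2$ and $a=b$, it gives $\int_\R\|\Omega_a|\psi|^2(H)e^{-isH}\Omega_a\|\,ds\lesssim a$. The $TT^*$ argument then yields
\begin{equation}\label{eq:kato}
\|\Omega_aU(\cdot)f\|_{L^2(\R)}+\|\Omega_aU(\cdot)^*f\|_{L^2(\R)}\lesssim a^{\frac12}\|f\|,
\end{equation}
and similarly for $U_0$. This is \eqref{H2}, so \eqref{C2} holds for $U$ and $U^*$, and (i) is proved.

\stepp We use \eqref{C2} with $n=1$, for $U$ if $a\leq L$ and for $U^*$ if $a\geq L$. It shows that $\int_0^\infty e^{is\lambda}\Omega_aU(s)\Omega_L\,ds$ has norm $O((aL)^{1/2})$, uniformly in $\lambda\in\R$. By the Plancherel theorem,
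\begin{equation}\label{eq:kato2}
\Big\|\int_0^s\Omega_aU(s-\tau)\Omega_Lu(\tau)\,d\tau\Big\|_{L^2(\R_+)}\lesssim(aL)^{\frac12}\|u\|_{L^2(\R_+)} .
\end{equation}
Let $I_L$ be defined as $I$ with $V_L$ instead of $V$. By \eqref{eq:kato} and \eqref{eq:kato2} we have $\|I_L(s)\|\lesssim L^{1-\rho}$ and $\|\Omega_aI_Lf\|_{L^2(\R_+)}\lesssim a^{1/2}L^{1-\rho}\|f\|$. On $[0,2T]$, the contribution of $V-\sum_{L\leq T}V_L$ satisfies the same two bounds with $T^{1-\rho}$ instead of $L^{1-\rho}$, by the Minkowski inequality and \eqref{eq:kato}. Since $T^{1-\rho}+\sum_{L\leq T}L^{1-\rho}\lesssim m(T)$, Lemma \ref{lem:dyadic} applies to $I$.
\end{proof}

\subsection{Application to the Schr\"odinger operator}
We set $H_k=w_k^{1/2}P_kw_k^{-1/2}$ and $H_0=P_0$. These operators are selfadjoint on $L^2$. For a real $\chi\in C_0^\infty(\R^d)$ let
\[
A_\chi=\frac1{2i}\big((1-\chi)x\cdot\nabla+\nabla\cdot x(1-\chi)\big),
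\]
so that $A_0$ is the generator of dilations.

\begin{proposition}\label{prop:conj}
Let $J\subset\,]0,+\infty[$ be a compact interval and $F\in C_0^\infty(\R)$.
\begin{enumerate}[\rm(i)]
\item There are $k_0\in\,]0,1]$ and $\chi$ equal to $1$ near $0$ such that $A=A_\chi$ is conjugate to $H=H_k$ on $J$, uniformly for $0\leq k\leq k_0$.
\item Every $\lambda>0$ has a neighborhood on which $A=A_0$ is conjugate to $H=H_1$.
\item If $P$ is non-trapping, there is an operator $A$ which is conjugate to $k^{-2}H_1$ on $J$, uniformly for $k$ large.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)} we have, for any even $M$,
\begin{equation}\label{eq:A-x}
\|\Omega_a^{-1}F(H)\omega_a\|\lesssim1,\qquad a\geq1 .
\end{equation}
In case {\rm(iii)} we have $\|\Omega_{kb}^{-1}F(k^{-2}H_1)\1_b\|\lesssim1$ for $b\geq1$.
\end{proposition}

\begin{proof}
In each case the Schwartz space is a core for $A$ and is preserved by the resolvent, so the commutators can be computed on this space.

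\stepp We begin with (i). For $j\geq1$, $\ad^j(H_k)$ is a second order differential operator with uniformly bounded coefficients supported in $\operatorname{supp}(1-\chi)$. Near this set the coefficients of $H_k$ are uniformly smooth. By elliptic regularity $\ad^j(H_k)(H_k+1)^{-1}$ is uniformly bounded, and the Helffer--Sj\"ostrand formula shows that $F(H_k)$ is regular. For $k=0$ it also shows that $\ad^j(F(P_0))$ maps $L^2$ to $H^2$.

We fix $g\in C_0^\infty(]0,+\infty[)$ equal to 1 on $J$, and $h$ such that $h(\lambda)=\lambda$ near the support of $g$. For suitable $\theta,C>0$ we have
\[
i[h(P_0),A_0]=2P_0h'(P_0)\geq4\theta-C(1-g(P_0))^2 .
\]
Let $\chi=\chi_1(\cdot/c)$, where $\chi_1\in C_0^\infty$ equals 1 near 0. Then $A_0-A_\chi$ is a first order operator with bounded coefficients supported in a ball of radius $O(c)$. Hence $\|(A_0-A_\chi)h(P_0)\|\lesssim c^{d/2}$. We fix $c$ so small that the inequality above holds for $A_\chi$ with $3\theta$ instead of $4\theta$.

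Next, $F(H_k)=w_k^{1/2}(F(P_0)+E_F)w_k^{1/2}$ tends to $F(P_0)$ in norm as $k\to0$. Indeed $E_F=\Oc(\eta)$, and $w_k^{1/2}-1\to0$ in $L^q$ for $q$ large. By the Landau inequality $\|\ad(B)\|^2\leq4\|B\|\,\|\ad^2(B)\|$, the first commutators also converge in norm. This gives \eqref{eq:mourre} for $k$ small.

\stepp In case (ii) regularity is proved in the same way. By \eqref{hyp}, $F(H_1)(i[H_1,A_0]-2H_1)F(H_1)$ is compact. Since $P$ has no positive eigenvalue \cite{KT}, the Mourre estimate holds on a small neighborhood of $\lambda$.

\stepp For (iii) we use the escape function of \cite{GM}. We have $\{\mathsf p,x\cdot\xi\}\geq\mathsf p$ for $x$ outside some ball. Let $\chi_1\in C_0^\infty$ be non-negative and equal to 1 on this ball. Let $x(t)$ be the position at time $t$ on the trajectory starting from $(x,\xi)$, and
\[
\mathsf q(x,\xi)=-\mathsf p(x,\xi)\int_0^\infty\chi_1(x(t))\,dt .
\]
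By non-trapping, $\mathsf q$ is smooth for $\xi\neq0$, homogeneous of degree 1 in $\xi$, and $O(|\xi|)$. Moreover $\{\mathsf p,\mathsf q\}=\chi_1\mathsf p$. If we choose $C_1$ and then $R$ large enough, $\mathsf a=x\cdot\xi+C_1\chi_1(x/R)\mathsf q$ satisfies $\{\mathsf p,\mathsf a\}\geq\mathsf p/2$.

We cut off $\mathsf q$ near $\xi=0$ and let $A$ be the Weyl quantization of $\mathsf a$. It is essentially selfadjoint on the Schwartz space, by Nelson's commutator theorem with the harmonic oscillator. The symbolic calculus shows that $\ad^j(H_1)\in\mathcal L(H^2,L^2)$, so $F(k^{-2}H_1)$ is regular uniformly for $k\geq1$. The G{\aa}rding inequality gives $i[H_1,A]\geq cH_1-C$, hence a uniform Mourre estimate for $k^{-2}H_1$ when $k$ is large.

\stepp In the three cases, elliptic regularity (used only near $\operatorname{supp}(1-\chi)$ in the first case) gives $\|A^Mu\|\lesssim\sum_{j\leq M/2}\|\jp x^MH^ju\|$, where $H=H_1$ in case (iii). By Lemma \ref{lem:kernel} we deduce that $\|A^MF(H)\jp x^{-M}\|\lesssim1$ in the first two cases, and that $\|A^MF(k^{-2}H_1)\jp x^{-M}\|\lesssim k^M$ in the third. The last statements follow, since $\jp x^M\omega_a\leq a^M$.
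\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
By complex conjugation it is enough to consider $t\geq0$. We choose $M>N+n+1$. We say that a family $S(s)$ has \emph{type} $\vartheta\mm$ if $\vartheta^{-1}S$ satisfies \eqref{C1} and \eqref{C2} with $\omega_a,\omega_b$ in place of $\Omega_a,\Omega_b$. Multiplication by a bounded function preserves the type. By \eqref{eq:O-weights}, composition on either side with $\Oc(\vartheta')$ multiplies it by $\vartheta'$.

We fix $\phi,\phi_1,\phi_2\in C_0^\infty(]0,+\infty[)$, with $\phi=1$ on $[\frac14,4]$ and each of the other two equal to 1 on the support of the previous one. Let $J$ contain their supports, and let $k_0$ and $\chi$ be given by Proposition \ref{prop:conj}.

\stepp For $k\geq k_0$ we have $\alpha\simeq\mu\simeq\eta\simeq1$, so we can estimate separately the two terms of $D_k(t)$. If $k\leq k_1$, we use a finite partition of unity in $\lambda$ and Propositions \ref{prop:conj}(ii) and \ref{prop:abstract}(i). With \eqref{eq:A-x}, they show that both terms have type 1, which is the result. If $P$ is non-trapping and $k$ is large, \eqref{key1} follows from Proposition \ref{prop:conj}(iii) and \eqref{C1}, applied with $s=k^2t$ and both radii equal to $kb$.

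\stepp From now on $k\leq k_0$. We set $s=k^2t$ and
\[
U(s)=\psi(P_k)e^{-isP_k},\qquad U_0(s)=\phi(P_0)e^{-isP_0},\qquad\Kc_0(s)=\psi(P_0)e^{-isP_0}.
\]
After rescaling, we have to estimate $\1_{ka}\Dc(s)\1_{kb}$, where $\Dc(s)=U(s)w_k^{-1}-\Kc_0(s)$. Since $\Dc(0)=E_\psi=\Oc(\eta)$, we already have \eqref{key3}.

By \eqref{eq:O-weights}, if $S$ has type $\vartheta\mm$, then $\1_{ka}\Oc(1)S(k^2t)\Oc(1)\1_{kb}$ satisfies the bounds \eqref{key1} and \eqref{key2} with $\vartheta\,\mm(1+kb)$ in place of $\mu$. All the families whose type is computed below have this form, thanks to the spectral cut-offs. By Proposition \ref{prop:abstract}(i) and \eqref{eq:A-x}, $U$, $U_0$ and $\Kc_0$ have type 1. This proves the estimates with 1 in place of $\mu$.

We have $U(s)w_k^{-1}=U(s)E_\phi+U(s)U_0(0)$. Differentiating $U(s-\tau)U_0(\tau)$ with respect to $\tau$, we obtain
\begin{equation}\label{eq:decomp}
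\Dc(s)=U(s)E_\phi-iI(s)+B_\psi\phi_1(P_0)U_0(s),
\end{equation}
where
\[
I(s)=\int_0^sU(s-\tau)WU_0(\tau)\,d\tau,\qquad W=\phi(P_k)(P_k-P_0)\phi_1(P_0).
\]

\stepp We claim that $I$ has type $\e m$. By \eqref{eq:A-x}, it is enough to check the assumptions of Proposition \ref{prop:abstract}(ii) for $V=\e^{-1}w_k^{1/2}W$. By \eqref{id1}, an integration by parts and Lemma \ref{lem:kernel}, we have for any $N'$ and for $N''$ large enough
\begin{equation}\label{eq:W}
|W(x,y)|\lesssim\int\jp{x-\xi}^{-N''}v_k(\xi)\jp{\xi-y}^{-N''}d\xi\lesssim\e\jp x^{-\rho}\jp{x-y}^{-N'}.
\end{equation}
Here we have used $\int_{|\xi|\leq1}v_k\lesssim\e$ and $v_k(\xi)\leq k^\rho|\xi|^{-\rho}$. We set $V_1=\phi_2(H_k)\1_1V$ and $V_L=\phi_2(H_k)(\1_L-\1_{L/2})V$ for $L\geq2$. Since $V=\phi_2(H_k)V\phi_2(P_0)$, the required bounds on these operators follow from \eqref{eq:W} and \eqref{eq:A-x}.

To see that $V$ is regular, we insert $\chi+(1-\chi)$ on the left of $\phi_1(P_0)$ and write accordingly $V=V'+V''$. As in \eqref{eq:W}, the kernel of $V'$ is $O(\jp x^{-N'}\jp y^{-N'})$ for all $N'$. Since $V'=\phi_2(H_k)V'\phi_2(P_0)$, all the operators $A^jV'A^l$ are uniformly bounded by \eqref{eq:A-x}. On the other hand $V''=\phi(H_k)Q\phi_1(P_0)$, where $Q=\e^{-1}w_k^{1/2}(P_k-P_0)(1-\chi)$. This is a second order differential operator whose coefficients are uniformly bounded symbols of order $-\rho$, because $k^\rho\lesssim\e$. The same holds for $\ad^j(Q)$, so $V''$ is regular by the Leibniz rule. The claim is proved.

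\stepp Assume that $kb\geq1$. By Proposition \ref{prop:static}(i), the first and last terms in \eqref{eq:decomp} have type $\eta$. We thus obtain the estimates with $\eta+\e\,m(1+kb)$ in place of $\mu$. In each of the cases $\rho<1$, $\rho=1$ and $\rho>1$ this quantity is $O(k\,m(b))$, as required.

\stepp Assume that $kb\leq1$. Let $\Phi=\phi(P_k)=\phi(P_0)+B_\phi$. We have $\Phi^\top=w_k\Phi w_k^{-1}$, so $\Phi U(s)w_k^{-1}\Phi^\top=U(s)w_k^{-1}$. It follows that
\[
\Dc=\Phi\Dc\Phi^\top+B_\phi\Kc_0B_\phi^\top+B_\phi\Kc_0+(B_\phi\Kc_0)^\top .
\]
By Proposition \ref{prop:static}(i), $\Phi E_\phi\Phi^\top$ and $\Phi B_\psi\phi_1(P_0)$ are $\Oc(\e)$. As $\Phi$ commutes with $U(s)$, \eqref{eq:decomp} shows that the first term has type $\e m$. The second term has type $\eta^2\lesssim\e$, since $B_\phi\phi(P_0)=\Oc(\eta)$.

For the last two terms, let $|y|\leq1$ and let $u(\xi)$ be the kernel of $\Kc_0(s)$ at $(\xi,y)$. This function is radial with respect to $y$, and integrations by parts in its Fourier representation give $|\nabla^2u(\xi)|\lesssim\jp s^{-M}\jp\xi^M$. By Proposition \ref{prop:static}(ii), the kernel of $B_\phi\Kc_0(s)$ is $O((\e+kb\,\eta)\jp s^{-M})$ for $|x|,|y|\leq kb$. Its Hilbert--Schmidt norm between the two balls is thus $O(\alpha(\e+kb\,\eta)\jp s^{-M})$, and the same holds for the transpose.

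We have obtained the estimates with $\e+kb\,\eta$ in place of $\mu$. It remains to note that $kb\,\eta\lesssim\e+k^2b\,m(b)$. This is clear if $\rho\neq1$. If $\rho=1$, it follows from $m(1/k)\leq m(b)+\log(1/kb)$. \qed

\section{Local energy decay}\label{sec:decay}

Theorem \ref{th:time} follows at once from \eqref{eq:blocks} and the next estimate, since $\sum_aa^{\frac d2-\delta}<\infty$ and $\sum_bb^{d-2\delta}\min(1,b\,m(b)/t)^2\simeq\Xi(t)^2$.

\begin{proposition}
Assume that $P$ is non-trapping. Uniformly for $t\geq1$ and $1\leq a\leq b$ we have
\[
\big\|\1_a\big(e^{-itP}-e^{-itP_0}w\big)\1_b\big\|\lesssim\Big(\frac{ab}t\Big)^{\frac d2}\min\Big(1,\e(t^{-\frac12})+\frac{b\,m(b)}t\Big).
\]
\end{proposition}

\begin{proof}
If $b\geq t$, the right-hand side is bounded below and there is nothing to prove. Otherwise we set $k_*=\max(t^{-1/2},b/t)\leq1$ and
\[
f(k)=(ka)^{\frac d2}\min(1,kb)^{\frac d2}\mu\geq\alpha\mu .
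\]
For $k\leq k_*$ we have $f(k)\lesssim(k/k_*)^{d/2}f(k_*)$. For $k\geq k_*$ we have $f(k)\lesssim(k/k_*)^{d+2}f(k_*)$ and $k^2t/(1+kb)\geq k/(2k_*)$. By \eqref{key1} with $N=d+3$ we get $\sum_k\|\1_aD_k(t)\1_b\|\lesssim f(k_*)$. If $b\leq\sqrt t$, then $f(k_*)$ is exactly the right-hand side. If $b\geq\sqrt t$, then $k_*b\geq1$, so $\e(k_*)\lesssim k_*m(b)=b\,m(b)/t$, and the conclusion follows again.
\end{proof}

\section{Second term and optimality}\label{sec:opt}

We will use the following consequence of the relation $p_{2z}=p_zw_kp_z$:
\begin{equation}\label{eq:born}
E_{2z}=E_zw_kE_z+B_zp_z^0+(B_zp_z^0)^\top-p_z^0(w_k-1)p_z^0 .
\end{equation}
The first term on the right is $\Oc(\eta^2)$. We write $p_t^0(\xi)$ for $p_t^0(\xi,0)$.

\subsection{Proof of Theorem \ref{th:second}}
Let $\Pi_0$ be the operator with kernel 1. The upper bounds of Corollary \ref{cor} hold for a weight slightly smaller than $\delta$. It is therefore enough to prove the asymptotics between two cut-offs $\1_b$, for any fixed $b$.

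\stepp We start with the heat kernel. By \eqref{eq:born} and Proposition \ref{prop:static}, $k^{-\rho}E_{2z}(kx,ky)$ is bounded for $|x|,|y|\leq b$ and $k$ small. The bound is locally uniform in $\operatorname{Re}z>0$ and polynomial in $\operatorname{Im}z$.

We compute the limit as $k\to0$ for $z=1$. We have $\eta^2=o(k^\rho)$. We express $k^{-\rho}(B_1p_1^0)(kx,ky)$ by \eqref{duh1} and translate $\xi$ by $kx$. By \eqref{eq:heat} and the vanishing of $\nabla p^0_t$ at the origin, the integrand is dominated by a multiple of
\[
\sigma^{-\frac d2}\jp{\xi/\sqrt\sigma}^{-N}\Big(\sigma^{-\frac12}\big(1+|\xi|^{1-\rho}\big)+|\xi|^{-\rho}\Big),
\]
which is integrable since $\rho<2$. For fixed $\sigma$, $p_\sigma-p_\sigma^0$ tends to 0 uniformly by Proposition \ref{prop:static}. By elliptic regularity, so does its gradient in $\xi$, locally uniformly in $\xi\neq0$. Dominated convergence shows that $k^{-\rho}E_2(kx,ky)$ tends to the value at $t=2$ of
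\begin{equation}\label{eq:limit}
-\bar{\mathsf g}\int_0^t\!\!\int|\xi|^{-\rho}\,\nabla p_\sigma^0\cdot\nabla p^0_{t-\sigma}\,d\xi\,d\sigma-\bar{\mathsf v}\,X'(t),\qquad X(t)=\int_0^t\!\!\int|\xi|^{-\rho}p_\sigma^0\,p^0_{t-\sigma}\,d\xi\,d\sigma .
\end{equation}
To recognize $X'$, write $X(t)$ as twice the integral over $[0,t/2]$ before differentiating.

With $\tau=\sigma(t-\sigma)/t$ we have
\[
p_\sigma^0p_{t-\sigma}^0=\frac{p_\tau^0}{(4\pi t)^{\frac d2}},\qquad\nabla p_\sigma^0\cdot\nabla p_{t-\sigma}^0=\frac{|\xi|^2}{4\tau t}\,p_\sigma^0p_{t-\sigma}^0,\qquad\int|\xi|^qp_\tau^0\,d\xi=(4\tau)^{\frac q2}\frac{\Gamma(\frac{d+q}2)}{\Gamma(\frac d2)} .
\]
Hence the first integral in \eqref{eq:limit} equals $\frac{d-\rho}2X(t)/t$, and
\[
X(t)=\frac{\Gamma(\frac{d-\rho}2)\,\Gamma(1-\frac\rho2)^2}{2^\rho(4\pi)^{d/2}\,\Gamma(\frac d2)\,\Gamma(2-\rho)}\,t^{1-\nu}.
\]
So \eqref{eq:limit} equals $\beta t^{-\nu}$. In the original variables, we have proved that
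\begin{equation}\label{eq:heat-limit}
t^\nu\,\1_bD[e^{-t\lambda}]\1_b\longrightarrow\beta\,\1_b\Pi_0\1_b\qquad\text{in norm as }t\to+\infty .
\end{equation}

\stepp By Vitali's theorem, $k^{-2\nu}\1_bD[e^{-z\lambda/k^2}]\1_b$ tends to $\beta z^{-\nu}\1_b\Pi_0\1_b$ for all $z$ with $\operatorname{Re}z>0$. With \eqref{eq:superposition} we deduce that for $F\in C_0^\infty(\R)$
\begin{equation}\label{eq:F-limit}
k^{-2\nu}\1_bD[F(\lambda/k^2)]\1_b\xrightarrow[k\to0]{}\frac\beta{\Gamma(\nu)}\Big(\int_0^\infty F(\lambda)\lambda^{\nu-1}d\lambda\Big)\1_b\Pi_0\1_b .
\end{equation}

For fixed $b$ we have $\alpha\mu\lesssim k^{2\nu}$. We decompose $t^\nu\1_bD[e^{-it\lambda}]\1_b$ along the frequencies $k=2^jt^{-1/2}$, $j\in\Z$. Each term converges by \eqref{eq:F-limit}, and for $t\geq b^2$ it is $O(4^{j\nu}\jp{2^j}^{-N})$ by \eqref{key1}. The identity
\[
\sum_j\int_0^\infty\psi(4^{-j}\lambda)e^{-z\lambda}\lambda^{\nu-1}d\lambda=\Gamma(\nu)z^{-\nu}
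\]
extends by continuity to $z=i$. This gives the result for the propagator.

For $r^{2n-2\nu}\1_bD[(\lambda-\zeta)^{-n}]\1_b$ we can assume that $\operatorname{Im}\zeta>0$ and that $\zeta/r^2$ converges to some $\hat\zeta$. We use the frequencies $k=2^jr$. Those larger than 4 contribute $O(r^{2n-2\nu})$. The other terms are $O(4^{j\nu}\jp{4^j}^{-n})$, which is summable, and each of them converges by \eqref{eq:F-limit}. For $|j|\leq2$ this uses \eqref{eq:laplace}, where \eqref{key1} provides the domination. We conclude with the formula
\[
\int_0^\infty(\lambda-\hat\zeta)^{-n}\lambda^{\nu-1}d\lambda=\frac{\Gamma(\nu)\Gamma(n-\nu)}{(n-1)!}(-\hat\zeta)^{\nu-n},
\]
understood as a boundary value if $\hat\zeta=1$. \qed

\subsection{Proof of Theorem \ref{th:opt}}
Each non-zero term on the right of \eqref{eq:res} or \eqref{eq:time} is comparable to a power times a power of the logarithm. So one of them dominates, and it suffices to find an example for each term. We use two operators, in which $c>0$ is small.

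The first is given by $G=\Id$ and $w=1+c\jp x^{-\rho}$. It is non-trapping because $\{\mathsf p,x\cdot\xi\}\geq\mathsf p$.

The second is the pull-back of $P_0$ by the diffeomorphism $\Psi(x)=x+c\varphi(x)e_1$, where $\varphi=\jp x^{1-\rho}$ if $\rho\neq1$ and $\varphi=\log\jp x$ if $\rho=1$. Thus $w=\det\Psi'$ and $G=w(\Psi'^\top\Psi')^{-1}$. This operator satisfies \eqref{hyp} and is non-trapping. If $F(P_0)$ is the convolution by $K$, then
\begin{equation}\label{eq:flat}
D[F](x,y)=K(\Psi(x)-\Psi(y))-K(x-y).
\end{equation}
We set $\mathcal C=\{x:x_1\geq|x|/2,\ |x|\geq R_0\}$ with $R_0$ large, and
\[
q(x,y)=|\Psi(x)-\Psi(y)|^2-|x-y|^2=2c(\varphi(x)-\varphi(y))(x_1-y_1)+c^2(\varphi(x)-\varphi(y))^2 .
\]
For $x\in\mathcal C$ and $|y|\leq1$, the function $q$ has a constant sign and $|q|\simeq|x|\,m(|x|)$.

\stepp\emph{The terms involving $\e$.} Let $h(t)=t^{-d/2}\e(t^{-1/2})$. We claim that for one of the two operators there are real compactly supported $f,g\in L^2$ such that
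\begin{equation}\label{eq:lower}
\jp{D[e^{-t\lambda}]f,g}\gtrsim h(t)\qquad\text{for }t\text{ large}.
\end{equation}
If $\rho<2$, this follows from \eqref{eq:heat-limit} for the first operator, since $\beta>0$. If $\rho>2$ and $d\geq3$, it follows from \eqref{eq:flat}, which gives locally $D[e^{-t\lambda}]=(4\pi t)^{-d/2}(-q/4t+O(t^{-2}))$.

In the remaining cases $\iota\geq1$. We take the first operator and use \eqref{eq:born} with $z=1$ and $|x|,|y|\leq k$. The first and last terms are $O(k^2\ell(k)^{\iota-1})$. In the expression \eqref{duh1} for $B_1p_1^0$, the region $|\xi|\geq1$ contributes $O(k^2)$. For $|\xi|\leq1$ we have $-\Delta p^0_{2-\sigma}(\xi-y)\gtrsim1$, so by \eqref{eq:aronson} this region contributes at least a positive multiple of $\int_{2k\leq|\xi|\leq1}\Lambda_2v_k\simeq\e(k)$. Hence $E_2(x,y)\gtrsim\e(k)$ for $k$ small, which gives \eqref{eq:lower}.

From \eqref{eq:lower} we get, for $r$ small and some $c_1,C>0$,
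\[
\jp{D[(\lambda+r^2)^{-n}]f,g}=\int_0^\infty\frac{t^{n-1}e^{-tr^2}}{(n-1)!}\jp{D[e^{-t\lambda}]f,g}\,dt\geq c_1\int_r^1k^{d-2n-1}\e(k)\,dk-C .
\]
This is the required bound whenever the last integral is unbounded.

For the propagator, we extend $e^{-\lambda}$ from $\R_+$ to a Schwartz function on $\R$ whose moments of order at most $d+2$ vanish. Then $D[e^{-t\lambda}]=\int_\R c_0(s)D[e^{-its\lambda}]\,ds$, where $c_0\in\mathcal S(\R)$ is $O(|s|^{d+2})$ at 0. We have $h(t|s|)\lesssim(1+|s|^{-d/2-2})h(t)$. If $\|D[e^{-it\lambda}]\|_\delta$ were $o(h(t))$, dominated convergence would contradict \eqref{eq:lower}.

\smallskip
In the rest of the proof $P$ is the second operator.

\stepp\emph{The constant term.} Suppose that the left-hand side of \eqref{eq:res} tends to 0 along a sequence $\zeta=-r^2\to0$. For $u,v\in C_0^\infty$, we apply the operator to $P^nu$ and take the scalar product with $P_0^nv$. In the limit we get $P_0^n=wP^n$. Comparing the principal symbols, we find that $G(x)$ is a scalar matrix for all $x$. This is false at $x=e_1$.

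\stepp\emph{The term $\Xi$.} By \eqref{eq:flat}, the kernel of $D[e^{-it\lambda}]$ is $(4\pi it)^{-\frac d2}e^{i|x-y|^2/4t}(e^{iq/4t}-1)$. For $|y|\leq1$ and $x\in\mathcal C$ with $|x|\,m(|x|)\leq c't$, this equals
\[
(4\pi it)^{-\frac d2}e^{i|x|^2/4t}\,\frac{iq}{4t}\,\big(1+O(c')\big).
\]
For $c'$ small, the image of the function $\1_1$ is therefore at least of order $t^{-\frac d2-1}|x|\,m(|x|)$ in modulus on this region. Multiplying by $\jp x^{-\delta}$ and integrating, we get $\|D[e^{-it\lambda}]\|_\delta\gtrsim t^{-d/2}\Xi(t)$ for $t$ large.

\stepp\emph{The term $\Theta$ for $\rho>1$.} Here $2n=d+2$, and the kernel of $(P_0+r^2)^{-n}$ is a positive multiple of $r^{-2}\int_0^\infty e^{-t-r^2|x-y|^2/4t}dt$. For $r|x-y|\lesssim1$, its derivative with respect to $|x-y|^2$ is comparable to $-\ell(r|x-y|)$. So, for $|y|\leq1$ and $x\in\mathcal C$ with $|x|\leq1/r$, the kernel \eqref{eq:flat} has a constant sign and is of order $|x|\,\ell(r|x|)$. The $L^2$ norm of $\jp x^{1-\delta}\ell(r|x|)$ on this region is of order $r^{\delta-n}$ if $\delta<n$, and $\ell(r)^{3/2}$ if $\delta=n$.

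\stepp\emph{The term $\Theta$ for $\rho<1$.} As $\zeta\to r^2$ from the upper half-plane, the kernel of $(P_0-\zeta)^{-n}$ converges locally uniformly off the diagonal to $r^{d-2n}g_n(r(x-y))$. By the asymptotics of the Hankel functions,
\[
g_n(x)=c_n|x|^{n-\frac{d+1}2}e^{i|x|}(1+o(1))\quad\text{as }|x|\to\infty,\qquad c_n\neq0 .
\]
Let $b=r^{-1/(1-\rho)}$. Let $a=1$ if $\delta\geq\frac d2$, and $a=c'/r$ otherwise. For $|y|\leq a$ and $x\in\mathcal C$ with $b\leq|x|\leq2b$, the limit of the kernel \eqref{eq:flat} is, as $r\to0$,
\[
r^{d-2n}g_n(rx)\Big(e^{ir(|\Psi(x)|-|x|)}-1+O(c')+o(1)\Big),
\]
and $r(|\Psi(x)|-|x|)\in[c/2,3c]$. We choose $c'$ much smaller than $c$ and test on the function $\1_a$. The supremum in the theorem is then at least of order
\[
(ab)^{\frac d2-\delta}\,r^{d-2n}(rb)^{n-\frac{d+1}2}=a^{\frac d2-\delta}\,b^{-\kappa}\,r^{\frac{d-1}2-n}\simeq\Theta(r).
\]

\stepp\emph{The case $\delta\leq n-\frac12$.} We define $\Psi$ with $\max(\rho,2)$ instead of $\rho$, and we fix $r\leq1$. For $f\in C_0^\infty$, as $|x|\to\infty$ with $\omega=x/|x|$, the limit at $\zeta=r^2+i0$ of $D[(\lambda-\zeta)^{-n}]f(x)$ is
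\[
r^{d-2n}g_n(rx)\Big(\int\big(e^{-ir\omega\cdot\Psi(y)}-e^{-ir\omega\cdot y}\big)f(y)\,dy+o(1)\Big).
\]
Since $\Psi(0)=ce_1$, the integral does not vanish for $\omega$ near $e_1$ if $f\geq0$ has integral 1 and is supported close to 0. As $\jp x^{-\delta}|x|^{n-\frac{d+1}2}$ is not square integrable at infinity in any open cone, Fatou's lemma shows that the supremum is infinite. \qed

\end{document}
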